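\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\title[Euler numbers of reflection groups]{Euler numbers of arbitrary Coxeter groups and of complex and quaternionic reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\begin{abstract}
The orbits of the symmetric group on maximal chains of set partitions are counted by Euler numbers. Josuat-Verg\`es defined the corresponding number $K(W)$ for a finite Coxeter group and computed it type by type. We give one formula for $K(W)$ that holds for every Coxeter group of finite rank, finite or not, with an explicit representative and the stabilizer for each orbit. We then determine this number for all finite complex and quaternionic reflection groups.
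\end{abstract}

\maketitle

\section{Introduction}

The Euler numbers $T_n$ are the coefficients of the series
\[
 A(z)=\sec(z)+\tan(z)=\sum_{n\geq0}T_n\frac{z^n}{n!},
\]
which Andr\'e \cite{andre} related to alternating permutations. Stanley \cite{stanley} found that $T_n$ is also the number of orbits of $\fS_{n+1}$ on the maximal chains of partitions of an $(n+1)$-set, and Sundaram \cite{sundaram} determined the permutation representation on these chains.

Josuat-Verg\`es \cite{jv} replaced set partitions with the intersection lattice of a finite Coxeter group $W$, and computed the number $K(W)$ of orbits of maximal chains in each type. His method is a recursion on maximal parabolic subgroups. As he points out, it does not determine all of its own terms, and type $D_n$ with $n$ odd needs a separate argument. His article ends by asking what happens for other groups.

We extend his theorem in two directions. First, let $(W,S)$ be any Coxeter system of finite rank, acting on its maximal chains of parabolic subgroups. Theorem~\ref{main} gives
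\[
 K(W)=\sum_{\sigma}2^{-r(\sigma)},
\]
where $\sigma$ runs over the orderings of $S$ and $r(\sigma)$ is read from the Coxeter graph. It also shows that $K(W)$ counts an explicit set of orderings, and it describes all the stabilizers. Second, we compute $K(G)$ for the finite reflection groups over $\mathbb C$ and $\mathbb H$. One formula covers the infinite families (Theorem~\ref{imprim}). The sixteen non-real exceptional groups of rank at least $3$ are treated in Theorems~\ref{complex} and~\ref{quat}, starting from the published lists of their parabolic subgroups.

The closest earlier work, besides \cite{jv}, is its sequel \cite{jv2}. It shows for finite $W$ that each orbit contains a chain of standard parabolic subgroups, and it has a product formula that we discuss in Remark~\ref{sequel}. Conjugacy classes of chains of subsets of $S$ are also the ``streets'' of Pfeiffer \cite{pfeiffer}. Our argument combines Deodhar's elementary conjugations \cite{deodhar} with commuting involutions in the style of Foata and Strehl \cite{fs}. In the infinite families, the splitting of orbits according to a greatest common divisor is known for single subspaces \cite{ot,grs}, and we adapt it to chains.

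\section{Definitions}

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $V$ be a right $\mathbb F$-vector space of dimension $n$ with a positive definite Hermitian form. A \emph{reflection} is an isometry of finite order whose fixed space is a hyperplane. The line orthogonal to this hyperplane is its \emph{root line}. Let $G$ be a finite group generated by reflections and fixing no nonzero vector.

\begin{defi}
Let $\cP(G)$ be the lattice of intersections of reflecting hyperplanes, ordered by reverse inclusion. We write $\cM(G)$ for its set of maximal chains, and $K(G)=\#(\cM(G)/G)$.
\end{defi}

For a subspace $\pi$, let $\stab(\pi)$ be its stabilizer and $\stab^*(\pi)$ its pointwise stabilizer. The groups $\stab^*(\pi)$ are the \emph{parabolic subgroups}. They are generated by reflections \cite{steinberg,bst}, and $\pi\mapsto\stab^*(\pi)$ identifies $\cP(G)$ with the poset of parabolic subgroups, on which $G$ acts by conjugation.

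This second description makes sense for any Coxeter system $(W,S)$ with $\#S=n$ finite. We let $\cP(W)$ be the set of conjugates of the subgroups $W_J=\langle J\rangle$, $J\subset S$, ordered by inclusion, and we define $\cM(W)$ and $K(W)$ as before. Subsets of $S$ are seen as induced subgraphs of the Coxeter graph.

A subset $X\subset S$ is \emph{spherical} if $W_X$ is finite, and then $w_X$ denotes its longest element. For $X$ connected, we define a permutation $\omega_X$ of $S$. If $X$ is spherical, then $\omega_X(s)=w_Xsw_X$ for $s\in X$ and $\omega_X(s)=s$ for $s\notin X$. If $X$ is not spherical, then $\omega_X=1$. One has $\omega_X\neq1$ exactly in the types $A_m$ ($m\geq2$), $D_{2m+1}$, $E_6$ and $I_2(2m+1)$, see \cite[Exercise 4.10]{bb}. We only need the following feature of these graphs.

\begin{itemize}
\item[$(\ast)$] If $\omega_X\neq1$, it is the only nontrivial automorphism of the graph $X$. The vertices that it moves form two paths, called its \emph{arms}, which it exchanges. The arms are joined either by an edge or through one fixed vertex, and no other edge of $X$ leaves an arm.
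\end{itemize}
The arms depend only on the permutation $\omega_X$. For each such permutation we choose one arm, once and for all, and call it \emph{positive}.

Let $\sigma=(s_1,\dots,s_n)$ be an ordering of $S$ and $J_k=\{s_1,\dots,s_k\}$. It defines the \emph{standard chain} $C_\sigma=(W_{J_0},\dots,W_{J_n})$. Let $X_k$ be the connected component of $J_k$ that contains $s_k$, and put $\omega_k=\omega_{X_k}$. If $j<k$, then $X_j$ is either contained in $X_k$ or disjoint from it. The set $\{X_1,\dots,X_n\}$ is the \emph{tubing} of $\sigma$, in the terminology of \cite{cd}.

\begin{defi}
Let $p(\sigma)$ be the number of $k$ such that $X_k$ is spherical, and $r(\sigma)$ the number of \emph{distinct} nontrivial permutations among $\omega_1,\dots,\omega_n$. We call $\sigma$ an \emph{Andr\'e ordering} if, whenever $\omega_k\neq1$, the last letter of $\sigma$ moved by $\omega_k$ lies in the positive arm of $\omega_k$.
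\end{defi}

We say that $k$ is \emph{active} if $\omega_k\notin\{1,\omega_1,\dots,\omega_{k-1}\}$. There are $r(\sigma)$ active indices.

\begin{exam}\label{exD5}
Take $D_5$ with edges $ab$, $a'b$, $bc$, $cd$. For $\sigma=(a,b,c,a',d)$, the $\omega_k$ are $1,(a\,b),(a\,c),1,(a\,a')$, and $r(\sigma)=3$. For $\sigma=(a,a',b,c,d)$, they are $1,1,(a\,a'),1,(a\,a')$, and $r(\sigma)=1$.
\end{exam}

\section{The general method}

\subsection{Coxeter groups}

A parabolic subgroup of $W$ contained in $W_J$ is parabolic in $W_J$ (this follows from \cite[Lemma 2.25]{ab}). Working from the top down, we see that every chain in $\cP(W)$ is conjugate to a chain of subgroups $W_J$. So the maximal chains are the conjugates of the standard chains, and we have to decide when two standard chains are conjugate. The first step is a special case of Deodhar's results \cite{deodhar}. For finite $W$, compare \cite[Propositions 3.3 and 3.4]{jv}.

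\begin{lemm}\label{onestep}
Let $s,s'\in S$, $J=S\setminus\{s\}$ and $J'=S\setminus\{s'\}$, and let $X$ be the component of $S$ containing $s$. Then $wW_Jw^{-1}=W_{J'}$ if and only if
\begin{itemize}
\item either $w\in W_J$ and $s'=s$,
\item or $X$ is spherical, $w\in w_XW_J$ and $s'=\omega_X(s)$.
\end{itemize}
\end{lemm}

\begin{proof}
Both conditions are clearly sufficient. Conversely, let $\Phi$ be the root system, with simple roots $\alpha_t$, and let $d$ be the shortest element of $wW_J$. Then $d(\Phi_J^+)=\Phi_{J'}^+$. If $d=1$, we are in the first case.

Otherwise $d(\alpha_s)$ is negative. It is not in the span of $\Phi_{J'}$, so its coefficient on $\alpha_{s'}$ is negative. Every root in $\Phi^+\setminus\Phi_J$ has a positive coefficient on $\alpha_s$, hence is sent to a negative root. The inversion set of $d$ is therefore $\Phi_X^+\setminus\Phi_{X\setminus\{s\}}$, and this set is finite. In an infinite irreducible Coxeter group, infinitely many roots lie outside any proper standard parabolic subsystem \cite[Proposition 4.2]{deodhar}. So $X$ is spherical. Finally $d=w_Xw_{X\setminus\{s\}}$, since both have the same inversion set.
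\end{proof}

Define the \emph{flip} $\varphi_k$ on orderings by $\varphi_k(\sigma)=(\omega_k(s_1),\dots,\omega_k(s_n))$, where $\omega_k$ is computed from $\sigma$. The permutation $\omega_k$ is an automorphism of the graph $J_k$ and fixes the other letters. So $\varphi_k$ leaves $X_j$ unchanged for $j\geq k$, and replaces it with the isomorphic graph $\omega_k(X_j)$ for $j<k$. It follows that $\varphi_k^2=1$, and that for $j<k$,
\[
 \varphi_j\varphi_k(\sigma)=(\omega_k\omega_j\omega_k^{-1})\omega_k(\sigma)=\omega_k\omega_j(\sigma)=\varphi_k\varphi_j(\sigma).
\]
Thus $(\mathbb Z/2)^n$ acts on the orderings, and we call its orbits \emph{flip classes}. The element $\epsilon\in\{0,1\}^n$ acts by
\[
 \varphi^\epsilon(\sigma)=\omega_n^{\epsilon_n}\cdots\omega_1^{\epsilon_1}(\sigma).
\]
Call $\epsilon$ \emph{admissible} for $\sigma$ if $\epsilon_k=0$ whenever $X_k$ is not spherical. In this case put $w_\epsilon=w_{X_n}^{\epsilon_n}\cdots w_{X_1}^{\epsilon_1}$.

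\begin{prop}\label{conj}
We have $wC_\sigma w^{-1}=C_\tau$ if and only if $w=w_\epsilon$ and $\tau=\varphi^\epsilon(\sigma)$ for some admissible $\epsilon$. The $2^{p(\sigma)}$ elements $w_\epsilon$ are distinct.
\end{prop}

\begin{proof}
By Lemma~\ref{onestep}, $w$ conjugates the coatom of $C_\sigma$ to that of $C_\tau$ if and only if $w=w_{X_n}^{\epsilon_n}u$, where $u\in W_{J_{n-1}}$ and $\tau'=\omega_n^{\epsilon_n}(\tau)$ ends with $s_n$. Here $\epsilon_n=0$ if $X_n$ is not spherical. In the spherical case $w_{X_n}\notin W_{J_{n-1}}$, so $\epsilon_n$ is determined by $w$. Conjugation by $w_{X_n}$ permutes $S$ as $\omega_n$ does, so the remaining condition is $uC_\sigma u^{-1}=C_{\tau'}$. We conclude by induction in $W_{J_{n-1}}$.
\end{proof}

So $\cM(W)/W$ is in bijection with the flip classes. The conditions $\omega_k=1$ and $\omega_j=\omega_k$ mean $\varphi_k(\sigma)=\sigma$ and $\varphi_j(\sigma)=\varphi_k(\sigma)$. Since the flips commute, these conditions are constant on a flip class. Hence all orderings in a class have the same active indices, and the class is a single orbit under the active flips.

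For $k$ active, let $\eta_k(\sigma)=1$ if the last letter of $\sigma$ moved by $\omega_k$ lies in the positive arm, and $\eta_k(\sigma)=-1$ otherwise.

\begin{lemm}\label{signs}
If $k$ is active, then $\eta_k(\varphi_k(\sigma))=-\eta_k(\sigma)$, and $\eta_k(\varphi_j(\sigma))=\eta_k(\sigma)$ for $j<k$.
\end{lemm}

\begin{proof}
These flips do not change $X_k$, so they do not change $\omega_k$. The first equality holds because $\omega_k$ exchanges its arms.

Let $j<k$. We may assume that $\omega_j\neq1$ and that $X_j$ meets an arm of $\omega_k$. Then $X_j\subset X_k$. If some letter moved by $\omega_k$ comes after position $j$, the last such letter is not affected by $\varphi_j$. So suppose that both arms lie in $J_j$. Since $X_j$ is a component of $J_j$, property $(\ast)$ shows that $X_j$ is either equal to one arm or contains both.

In the first case $\omega_j$ preserves each arm, and $\eta_k$ is unchanged. In the second case $\omega_k$ restricts to a nontrivial automorphism of $X_j$. Applying $(\ast)$ to $X_j$ gives $\omega_j=\omega_k$, which is impossible because $k$ is active.
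\end{proof}

\begin{theo}\label{main}
Let $(W,S)$ be a Coxeter system of finite rank $n$.
\begin{enumerate}
\item The orbit of $C_\sigma$ contains exactly $2^{r(\sigma)}$ standard chains, and exactly one of them comes from an Andr\'e ordering. Hence $K(W)$ is the number of Andr\'e orderings of $S$, and
\begin{equation}\label{formula}
 K(W)=\sum_\sigma 2^{-r(\sigma)}=\sum_{N}\frac{n!}{2^{r(N)}\prod_{X\in N}\#X}.
\end{equation}
Here $\sigma$ runs over all orderings, $N$ runs over their tubings, and $r(N)$ is the number of distinct $\omega_X\neq1$ with $X\in N$.
\item The stabilizer of $C_\sigma$ is isomorphic to $(\mathbb Z/2)^{p(\sigma)-r(\sigma)}$. It has a basis indexed by the inactive $k$ such that $X_k$ is spherical. The basis element is $w_{X_k}$ if $\omega_k=1$, and otherwise it is $w_{X_k}w_{X_j}$, where $j$ is the active index with $\omega_j=\omega_k$.
\end{enumerate}
\end{theo}

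\begin{proof}
The flip class of $\sigma$ consists of the $\varphi^\epsilon(\sigma)$ with $\epsilon$ supported on the active indices. Take two different such vectors $\epsilon$, and let $k$ be the last index where they differ. By Lemma~\ref{signs}, the two orderings have opposite signs $\eta_k$. So the class has $2^{r(\sigma)}$ elements, and each sign vector occurs exactly once in it. The Andr\'e orderings are those with all signs equal to $1$. With Proposition~\ref{conj}, this proves the first point up to the last equality in \eqref{formula}.

For that equality, note that a tubing $N$ is a forest under inclusion, with $\#X$ nodes in the subtree rooted at $X$. The orderings with tubing $N$ correspond to the linear extensions of this forest, so the hook formula for forests counts them.

By Proposition~\ref{conj}, the stabilizer consists of the $w_\epsilon$ with $\epsilon$ admissible and $\varphi^\epsilon(\sigma)=\sigma$. So it has $2^{p(\sigma)-r(\sigma)}$ elements, and it contains those listed. It preserves each space $V_k$ spanned by $\alpha_{s_1},\dots,\alpha_{s_k}$, and so acts by scalars on the lines $V_k/V_{k-1}$. Let $w_\epsilon\neq1$ be in the stabilizer, and let $k$ be the last index with $\epsilon_k=1$. Then $\omega_k(s_k)=s_k$, so $w_\epsilon$ acts by $-1$ on $V_k/V_{k-1}$. It acts by $1$ on the later quotients. The stabilizer is thus a finite group that embeds in $(\mathbb R^\times)^n$, hence in $\{\pm1\}^n$. The listed elements have distinct last indices, so they are independent and form a basis.
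\end{proof}

The theorem describes $\cM(W)$ completely as a $W$-set. In type $A$, the stabilizer is generated by the $s_k$ with $X_k=\{s_k\}$, in agreement with \cite{sundaram}. If $W$ is irreducible and infinite, then $\omega_n=1$ and \eqref{formula} gives $K(W)=\sum_{s\in S}K(W_{S\setminus\{s\}})$. For instance, $K(\tilde A_n)=(n+1)T_n$.

\begin{rema}\label{sequel}
For finite $W$, the product formula of \cite[Section 4]{jv2}, taken at $q=0$, is a formula for the number of standard chains in an orbit. It has a factor $2$ for each $k$ such that $\omega_k$ moves $s_k$ or permutes the components of $X_k\setminus\{s_k\}$ nontrivially. As stated in the arXiv version, it misses the outer automorphism that $D_{2m+1}$ induces on $D_{2m}$. For the first ordering of Example~\ref{exD5} it gives $4$, whereas the orbit contains $8$ standard chains.
\end{rema}

\subsection{Finite reflection groups}

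There are no chambers over $\mathbb C$ or $\mathbb H$, so we go back to the two reductions of \cite[Propositions 3.1 and 3.2]{jv}. If $G'$ and $G''$ have ranks $n'$ and $n''$, then
\begin{equation}\label{product}
 K(G'\times G'')=\binom{n'+n''}{n'}K(G')K(G''),
\end{equation}
because a maximal chain of a product is a shuffle of maximal chains of the factors. Also, two chains through a line $L$ are in the same $G$-orbit if and only if they are in the same $\stab(L)$-orbit. Summing over representatives of the orbits of lines in $\cP(G)$, we get
\begin{equation}\label{lines}
 K(G)=\sum_L\kappa(L),\qquad \kappa(L)=\#\big(\cM(\stab^*(L))/\stab(L)\big).
\end{equation}
The \emph{type} of $L$ is the reflection group $P=\stab^*(L)$, acting on $L^\perp$. The quotient $\Lambda_L=\stab(L)/P$ acts faithfully on $L$, so it is a subgroup of $\mathbb F^\times$. If the orbit of $L$ has $\nu$ elements, the order of $\Lambda_L$ is
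\[
 e(L)=\frac{\#G}{\nu\cdot\#P}.
\]
The number $\kappa(L)$ counts the orbits of $\Lambda_L$ on $\cM(P)/P$. This action is often trivial.

\begin{prop}\label{trivial}
Let $L$ be a line of type $P$.
\begin{enumerate}
\item If $\mathbb F=\mathbb C$ and $G$ contains $e(L)$ scalar matrices, then $\kappa(L)=K(P)$.
\item Suppose that $P$ comes from a finite Coxeter group by extension of scalars. Then each $g\in\stab(L)$ acts on $P$ as the product of an inner automorphism and a graph automorphism. In particular, $g$ acts trivially on $\cM(P)/P$ if the factors of $P$ are pairwise non-isomorphic and of types $A_m$, $B_3$, $H_3$ or $I_2(5)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $\stab(L)$ is generated by $P$ and the scalars, which fix every chain. In the second case, conjugation by $g$ preserves the character of the real reflection representation of $P$. So it is induced by an orthogonal transformation of this representation. This transformation permutes the chambers, and after multiplication by an element of $P$ it preserves the fundamental one. For the types listed, every graph automorphism is inner.
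\end{proof}

\section{The case by case resolution}

By \eqref{product} we may assume that $G$ is irreducible. In rank $1$ we have $K(G)=1$. In rank $2$, $K(G)$ is just the number of orbits of reflecting hyperplanes, which is known \cite{ot,rs}. Among the exceptional complex groups, it is $1$ for $G_4$, $G_8$, $G_{12}$, $G_{16}$, $G_{20}$, $G_{22}$, it is $3$ for $G_7$, $G_{11}$, $G_{15}$, $G_{19}$, and it is $2$ for the nine others.

In rank at least $3$, the classifications of Shephard and Todd \cite{st} and Cohen \cite{cohen} leave the finite Coxeter groups, the groups $G_n(\Gamma,H)$ below, nine exceptional complex groups, and seven exceptional quaternionic groups.

\subsection{Case of the imprimitive groups}

Let $\Gamma\neq1$ be a finite subgroup of $\mathbb H^\times$, and $H$ a subgroup of $\Gamma$ containing $[\Gamma,\Gamma]$. The product of the nonzero entries of a monomial matrix defines a surjective morphism $\delta:\Gamma\wr\fS_n\to\Gamma/H$, whose kernel is $G_n(\Gamma,H)$. If $\mu_m$ denotes the group of complex $m$th roots of unity, then $G(m,p,n)=G_n(\mu_m,\mu_{m/p})$.

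For $d\geq1$, define integers $T_{n,d}$ by
\begin{equation}\label{defTnd}
 \sum_{n\geq0}T_{n,d}\frac{z^n}{n!}
 =\exp\bigg(\sum_{k\geq1}T_{dk-1}\frac{z^{dk}}{(dk)!}\bigg)
 =\prod_{\zeta\in\mu_d}\big(1-\sin(\zeta z)\big)^{-1/d}.
\end{equation}
The second equality holds because $-\log(1-\sin z)$ is a primitive of $A(z)$. The series is $A'(z)$ for $d=1$ and $\sec(z)$ for $d=2$. So $T_{n,1}=T_{n+1}$, and $T_{n,2}=T_n$ for even $n$. Note that $T_{n,d}=0$ unless $d$ divides $n$.

\begin{theo}\label{imprim}
For $n\geq2$, we have
\[
 K(G_n(\Gamma,H))=\sum_{\chi}T_{n,o(\chi)}-
 \begin{cases}(n+1)T_n-T_{n+1}&\text{if }H=1,\\0&\text{otherwise,}\end{cases}
\]
where $\chi$ runs over the characters of the abelian group $\Gamma/H$, and $o(\chi)$ is the order of $\chi$. For $G(m,p,n)$ with $m\geq2$, the sum is $\sum_{d\mid p}\phi(d)T_{n,d}$, where $\phi$ is Euler's function, and the correction occurs when $p=m$.
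\end{theo}

\begin{proof}
Suppose first that $H\neq1$. The reflecting hyperplanes are $x_a=\gamma x_b$ for $\gamma\in\Gamma$, and $x_a=0$. An intersection is given by a set of vanishing coordinates, a partition of the other coordinates into blocks, and ratios in $\Gamma$ inside each block. Each of the $n$ steps of a maximal chain either merges two blocks or \emph{kills} a block, that is, sets it to zero. The killed blocks $B_1,\dots,B_\ell$ form a partition of $\{1,\dots,n\}$.

Every block occurring in the chain lies in some $B_i$, and its ratios are restrictions of those of $B_i$. So a diagonal matrix of $\Gamma\wr\fS_n$ makes all the ratios equal to $1$. The orbits of $\Gamma\wr\fS_n$ are therefore the orbits of $\fS_n$ on chains with the ratios forgotten.

Let $I_i\subset\{1,\dots,n\}$ be the set of steps that take place inside $B_i$. Then $\#I_i=\#B_i$. The last step of $I_i$ kills $B_i$, and the previous ones form a maximal chain of partitions of $B_i$. So an orbit amounts to a set partition $\{I_1,\dots,I_\ell\}$ of the steps, together with, for each $i$, one of the $T_{\#I_i-1}$ orbits counted by Stanley. By the exponential formula, there are $T_{n,d}$ orbits in which $d$ divides every $\#B_i$.

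An orbit of $\Gamma\wr\fS_n$ splits into $[\Gamma/H:\delta(\Sigma)]$ orbits of $G_n(\Gamma,H)$, where $\Sigma$ is the stabilizer of one of its chains. Take a chain with all ratios $1$. Then $\Sigma$ is generated by permutation matrices and by all the diagonal matrices that are constant on each $B_i$. So $\delta(\Sigma)$ is the subgroup of $g$th powers in $\Gamma/H$, where $g=\gcd(\#B_1,\dots,\#B_\ell)$. Its index is the number of characters $\chi$ such that $o(\chi)$ divides $g$. Summing over the orbits, and exchanging the two summations, gives $\sum_\chi T_{n,o(\chi)}$.

Now let $H=1$. The hyperplanes $x_a=0$ disappear, and we keep exactly the intersections where the number of vanishing coordinates is not $1$. So we keep the chains whose first killed block is not a singleton. This changes only the term $\chi=1$, which becomes the number $u_n$ of orbits of $\Gamma\wr\fS_n$ with this property. Removing the set $I_i$ that contains the step $n$, we find
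\[
 u_n=T_{n-1}+\sum_{i=2}^{n-1}\binom{n-1}{i}u_iT_{n-1-i}\qquad(n\geq2).
\]
This is the recursion for the numbers $\bar d_n$ of \cite{jv}. The series $U=\sum_{n\geq2}u_nz^n/n!$ satisfies $U'=UA+A-1$ and $U(0)=0$. Using $2A'=1+A^2$ and $A''=AA'$, one checks that $U=(2-z)A'-A-1$. So $u_n=2T_{n+1}-(n+1)T_n$, which gives the correction.
\end{proof}

For $\Gamma=\mu_2$ we recover the values of $K(B_n)$ and $K(D_n)$ from \cite{jv}. We will also need
\begin{gather*}
 K(G(3,1,2))=2,\quad K(G(4,4,3))=K(G(5,5,3))=2,\quad K(G(3,3,3))=4,\\
 K(G(4,2,3))=K(G_3(Q_8,\mu_2))=5,\quad K(G(3,3,4))=7,\quad K(G(3,3,5))=26,
\end{gather*}
where $Q_8$ is the quaternion group. From \cite{jv} we recall $K(A_n)=T_n$, $K(B_n)=T_{n+1}$, $K(D_4)=12$, $K(D_5)=26$, $K(H_3)=4$ and $K(I_2(5))=1$.

\subsection{Case of the exceptional complex groups}

The first four columns of Table~\ref{tabC} are known data, see \cite[Appendices B and C]{ot} and \cite{mt}. They give the order of $G$, the order of its group $Z$ of scalars, and the orbits of lines with their types and sizes. Juxtaposition denotes a direct product.

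\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|r|c|>{\raggedright\arraybackslash}p{6.2cm}|>{\raggedright\arraybackslash}p{3.5cm}}
$G$&$\#G$&$\#Z$&orbits of lines&$\sum\kappa(L)=K(G)$\\\hline
$G_{24}$&336&2&$A_2$~(28), $B_2$~(21)&$1+2=\mathbf{3}$\\
$G_{25}$&648&3&$\mu_3\mu_3$~(12), $G_4$~(9)&$1+1=\mathbf{2}$\\
$G_{26}$&1296&6&$A_1\mu_3$~(36), $G_4$~(9), $G(3,1,2)$~(12)&$2+1+2=\mathbf{5}$\\
$G_{27}$&2160&6&$A_2$~(60), $A_2$~(60), $B_2$~(45), $I_2(5)$~(36)&$1+1+2+1=\mathbf{5}$\\
$G_{29}$&7680&4&$A_1A_2$~(160), $A_3$~(80), $A_3$~(80), $B_3$~(40), $G(4,4,3)$~(20)&$3+2+2+5+2=\mathbf{14}$\\
$G_{31}$&46080&4&$A_1A_2$~(960), $A_3$~(480), $G(4,2,3)$~(60)&$3+2+5=\mathbf{10}$\\
$G_{32}$&155520&6&$\mu_3G_4$~(360), $G_{25}$~(40)&$3+2=\mathbf{5}$\\
$G_{33}$&51840&2&$A_1A_3$~(540), $A_4$~(216), $D_4$~(45), $G(3,3,4)$~(40)&$8+5+4+7=\mathbf{24}$\\
$G_{34}$&39191040&6&$A_1A_4$~(27216), $A_2A_3$~(45360), $A_1G(3,3,4)$~(5040), $A_5$~(9072), $A_5$~(9072), $D_5$~(3402), $G(3,3,5)$~(672), $G_{33}$~(126)&$25+20+35+16+16+26+26+24=\mathbf{188}$
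\end{tabular}
\medskip
\caption{The non-real exceptional complex groups of rank at least 3.}\label{tabC}
\end{table}

\begin{theo}\label{complex}
The numbers $\kappa(L)$ and $K(G)$ are those in the last column of Table~\ref{tabC}.
\end{theo}

\begin{proof}
The table gives $e(L)=\#Z$ for all lines except those of type $\mu_3\mu_3$ in $G_{25}$ and of type $D_4$ in $G_{33}$, where $e(L)=6$. Outside these two cases, $\kappa(L)=K(P)$ by Proposition~\ref{trivial}. This number is given by \eqref{product}, the values recalled above, and the previous rows.

The group $G_{25}$ is generated by reflections $s,t,u$ of order $3$ with $sts=tst$, $tut=utu$ and $su=us$. The line $L=\fix(s)\cap\fix(u)$ has type $\mu_3\mu_3$, since $9$ does not divide $\#G_4=24$. By the braid relations, conjugation by $stusts$ exchanges $s$ and $u$. It thus exchanges the two chains through $L$, and $\kappa(L)=1$.

Let $L$ be of type $P=D_4$ in $G_{33}$. The cyclic group $\Lambda_L$ is generated by $-1$ and by some $g$ acting on $L$ as a primitive cube root of unity $\zeta$. Suppose that $g$ induces an inner automorphism of $P$. Multiplying by an element of $P$, we may assume that $g$ acts on $L^\perp$ as a scalar $\lambda$. All reflections of $G_{33}$ have order $2$, so $\det g=\zeta\lambda^4=\pm1$, and the order of $\lambda$ is a multiple of $3$. By Springer's theorem \cite[Theorem 3.4]{springer}, the dimension of a $\lambda$-eigenspace is at most the number of degrees divisible by the order of $\lambda$. The degrees are $4,6,10,12,18$, so this dimension is at most $3$, a contradiction.

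By Proposition~\ref{trivial}, $g$ therefore acts on $P$ as a triality, up to an inner automorphism. It permutes cyclically the three classes of parabolic subgroups $A_3$ of $P$, and the three factors of $A_1^3$. So it acts freely on the $12$ elements of $\cM(P)/P$, and $\kappa(L)=4$.
\end{proof}

\subsection{Remaining cases}

We are left with Cohen's seven groups. The first three columns of Table~\ref{tabH} are known data: the types of lines were computed in \cite[Section 7.2]{bst}, and the conjugacy classes of parabolic subgroups with their sizes are tabulated in \cite{rs}. We also use the following facts from \cite{cohen,bst,rs}.
\begin{itemize}
\item Each group contains $-1$, and all its reflections have order $2$. Its root lines are spanned by vectors with coordinates in the skew field $\mathbb D\subset\mathbb H$ of quaternions with coefficients in $\mathbb Q(\sqrt5)$.
\item The group $W(S_1)$ has $36$ reflections and four classes of parabolic subgroups of type $A_2$. Its root lines are its lines of type $A_1^3$.
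\item The root lines of $W(U)$ are its lines of type $W(S_1)$.
\end{itemize}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|r|>{\raggedright\arraybackslash}p{6.7cm}|>{\raggedright\arraybackslash}p{3.6cm}}
$G$&$\#G$&orbits of lines&$\sum\kappa(L)=K(G)$\\\hline
$W(Q)$&12096&$A_2$~(336), $G(4,2,2)$~(63)&$1+1=\mathbf{2}$\\
$W(R)$&1209600&$A_2$~(8400), $I_2(5)$~(1008), $G_2(Q_8,\mu_2)$~(315)&$1+1+1=\mathbf{3}$\\
$W(S_1)$&6912&$A_1^3$~(36), four orbits $A_3$~(36 each), $G(3,3,3)$~(64)&$2+4\cdot2+4=\mathbf{14}$\\
$W(S_2)$&82944&$A_1A_2$~(288), $A_3$~(864), $B_3$~(72), $G(3,3,3)$~(256), $G(4,4,3)$~(108)&$3+2+5+2+2=\mathbf{14}$\\
$W(S_3)$&3317760&$A_1A_2$~(11520), $A_3$~(17280), $G(3,3,3)$~(2560), $G_3(Q_8,\mu_2)$~(180)&$3+2+1+5=\mathbf{11}$\\
$W(T)$&2592000&$A_1A_2$~(1800), $A_1I_2(5)$~(1080), $A_3$~(900), $A_3$~(13500), $H_3$~(180), $G(3,3,3)$~(4000), $G(5,5,3)$~(864)&$3+3+2+2+4+2+2=\mathbf{18}$\\
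$W(U)$&27371520&$A_1A_3$~(23760), $A_4$~(38016), $A_1G(3,3,3)$~(10560), $G(3,3,4)$~(7040), $W(S_1)$~(165)&$8+5+4+7+5=\mathbf{29}$
\end{tabular}
\medskip
\caption{The exceptional quaternionic groups of rank at least 3.}\label{tabH}
\end{table}

\begin{lemm}\label{faithful}
Let $G$ be one of these seven groups.
\begin{enumerate}
\item If $L$ is a root line or a line of $\cP(G)$, the elements of $\Lambda_L$ have order at most $6$ or equal to $10$. If $e(L)=24$, then $\Lambda_L$ has no subgroup of index $2$.
\item Let $L$ have type $P=G(3,3,3)$, $G(4,2,2)$ or $G_2(Q_8,\mu_2)$. If $g\in\stab(L)$ induces an inner automorphism of $P$, then $g$ acts on $L$ by $\pm1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The group $G$ and the line $L$ are defined over $\mathbb D$, so $\Lambda_L$ embeds in $\mathbb D^\times$. An element of order $k$ then gives $\cos(2\pi/k)\in\mathbb Q(\sqrt5)$, whence the possible orders. A subgroup of order $24$ of $\mathbb H^\times$ with no element of order $12$ is binary tetrahedral, so it has no subgroup of index $2$.

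For the second point, we may assume that $g$ centralizes $P$. If $P=G_2(Q_8,\mu_2)$, the commutant of $P$ in $\mathrm{End}_{\mathbb H}(L^\perp)$ is $\mathbb R$, so $g=\pm1$ on $L^\perp$. In the other two cases the commutant is $\mathbb C$, and the centre of $P$ is generated by an element $z$ of order $3$ or $4$ respectively. Then $\langle g,z,-1\rangle$ acts on $L^\perp$ through a cyclic group, whose order is a multiple of $6$ or $4$ respectively. This cyclic group acts faithfully on any root line of $P$. By the first point its order is exactly $6$ or $4$, so it is generated by $z$ and $-1$.

In all cases, there is $h\in P$ such that one of $\pm gh$ fixes $L^\perp$ pointwise. This element is the identity or a reflection, so it acts on $L$ by $\pm1$.
\end{proof}

\begin{theo}\label{quat}
The numbers $\kappa(L)$ and $K(G)$ are those in the last column of Table~\ref{tabH}.
\end{theo}

\begin{proof}
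Let $L$ be a line of type $P$. If $P$ is real and different from $A_1^3$, then $\kappa(L)=K(P)$ by Proposition~\ref{trivial}. We go through the other types.

\smallskip\noindent\emph{Types $G(4,4,3)$, $G(5,5,3)$, $G_3(Q_8,\mu_2)$ and $G(3,3,4)$.}
Here too $\kappa(L)=K(P)$, because the $P$-orbits of chains have distinct invariants under conjugation by $\stab(L)$. For $G(m,m,3)$ with $m=4,5$, the member of rank $2$ has type $A_2$ in one orbit and $I_2(m)$ in the other. For $G_3(Q_8,\mu_2)$, the five orbits are distinguished by the type of the member of rank $2$ and the size ($3$ or $24$) of the $P$-class of the member of rank $1$. The group $G(3,3,4)$ has one orbit of lines of each of the types $A_3$, $A_1A_2$ and $G(3,3,3)$, giving $2$, $3$ and $2$ orbits of chains. The first five remain distinct by Proposition~\ref{trivial}. The last two differ by the size ($6$ or $36$) of the $P$-class of the member of rank $2$.

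\smallskip\noindent\emph{Types $G(4,2,2)$ and $G_2(Q_8,\mu_2)$.}
The reflections of $P$ form $\ell$ conjugacy classes of size $2$, with $\ell=3$ and $\ell=5$ respectively. We have $e(L)=12$ and $e(L)=120$, so there is $g\in\stab(L)$ of order a power of $\ell$ that acts nontrivially on $L$. If $g$ fixed the $\ell$ classes, it would fix each reflection, since its order is odd. This contradicts Lemma~\ref{faithful}. So $g$ permutes the classes cyclically, and $\kappa(L)=1$.

\smallskip\noindent\emph{Type $G(3,3,3)$.}
The nine reflections of $P$ form an affine plane over $\mathbb F_3$, whose lines are the twelve parabolic subgroups of type $A_2$. Conjugation by the reflection $x$ is the map $y\mapsto2x-y$, so $P$ acts on the plane through all the maps $y\mapsto\pm y+b$. The four elements of $\cM(P)/P$ are the four directions. The group $\stab(L)$ acts by affine maps, and an element that fixes every direction is of the form $y\mapsto\pm y+b$, hence induces an inner automorphism of $P$. By Lemma~\ref{faithful}, $\Lambda_L/\{\pm1\}$ thus acts faithfully on the four directions.

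For $W(S_1)$, $W(S_2)$, $W(S_3)$ and $W(T)$, its order $e(L)/2$ is $1$, $3$, $12$ and $6$. Subgroups of $\fS_4$ of these orders have $4$, $2$, $1$ and $2$ orbits.

\smallskip\noindent\emph{Type $A_1^3$ in $W(S_1)$.}
We have $e(L)=24$, so $\Lambda_L$ permutes the three factors of $P$ through a group of order $1$ or $3$. Let $z$ generate the centre of a parabolic subgroup $G(3,3,3)$, and take for $L$ the root line of a reflection of this subgroup. Then $z\in\stab(L)$. Suppose that $z$ normalizes each factor of $P$. Then it stabilizes four orthogonal root lines, so the line $\fix(z)$ is one of them. This is impossible, since $z$ has order $3$ and root lines have type $A_1^3$. So the group has order $3$, and $\kappa(L)=6/3=2$. This completes the case of $W(S_1)$.

\smallskip\noindent\emph{Type $W(S_1)$ in $W(U)$.}
Here $L$ is the root line of a reflection $t$, and $e(L)=24$. We have just seen that $\cM(P)/P$ has $2$, $8$ and $4$ elements whose member of rank $3$ has type $A_1^3$, $A_3$ and $G(3,3,3)$ respectively. The first two remain distinct under $\Lambda_L$, which has no subgroup of index $2$.

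A parabolic subgroup of type $A_1A_3$ of $W(U)$ is determined by one of the $165$ root lines and one of the $144$ parabolic subgroups of type $A_3$ fixing this line. There is a conjugacy class of $23760=165\cdot144$ such subgroups. So $\stab(L)$ is transitive on the $144$ subgroups of type $A_3$ of $P$, and the $8$ orbits merge into $2$.

Now fix a parabolic subgroup of type $A_2$ of $P$. The other $33$ reflections of $P$ are partitioned by the parabolic subgroups of rank $3$ that contain it. Each of these takes $3$ reflections (type $A_3$) or $6$ reflections (type $G(3,3,3)$), so type $A_3$ occurs. It follows that $\stab(L)$ is transitive on the parabolic subgroups of type $A_2$ of $P$. Consequently the four $P$-orbits of chains through a $G(3,3,3)$ map onto the four $P$-classes of type $A_2$. This map is an equivariant bijection, so these four orbits merge into one. Hence $\kappa(L)=2+2+1=5$.

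\smallskip\noindent\emph{Type $A_1G(3,3,3)$ in $W(U)$.}
Write $P=\langle t\rangle\times P'$. By the previous paragraph, the normalizer of $P'$ in the centralizer of $t$ is transitive on $\cM(P')$. An orbit of chains through $L$ is thus determined by the step at which $t$ appears, and $\kappa(L)=4$.
\end{proof}

\section{Final remarks}

The question at the end of \cite{jv} concerns subgroups $G$ of $GL(\mathbb R^n)$ acting on the poset of their fixed spaces $\fix(g)$. It is suggested there to require that all maximal chains be complete flags. Among finite groups this gives no new example, which is one reason to pass to infinite Coxeter groups and to other fields.

\begin{prop}
Let $G\subset GL(\mathbb R^n)$ be finite, and suppose that every maximal chain in $\{\fix(g):g\in G\}$ is a complete flag. Then $G$ is generated by reflections.
\end{prop}

\begin{proof}
Let $W$ be the normal subgroup generated by the reflections of $G$. It is transitive on its chambers, so each coset of $W$ contains an element $g$ that stabilizes a chamber. By averaging, $g$ fixes an interior point of this chamber. So $\fix(g)$ lies in no reflecting hyperplane, and the hypothesis forces $g=1$.
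\end{proof}

Two problems remain. Our results over $\mathbb C$ and $\mathbb H$ depend on the classification, and we do not know an analogue of \eqref{formula} for these groups. Also, we have only considered maximal chains. For finite $W$, the number $K(W)$ is the sum, over all sets of ranks, of the multiplicity of the trivial representation in the rank-selected homology of $\cP(W)$, see \cite{stanley}. Hersh \cite{hersh} interpreted these multiplicities combinatorially in type $A$. It would be interesting to find a statistic on Andr\'e orderings that does so in every type.

\end{document}
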